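# A short proof of descent for topological chiral homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuoka proved that topological chiral homology satisfies descent for factorizing covers. We give a one-page proof. A bar resolution on the poset of disks writes topological chiral homology as a colimit of homologies of configuration spaces with local coefficients. For these, descent is the Seifert–van Kampen theorem. The proof uses no operads, no spaces of embeddings, and no comparison between discrete and topologized categories of disks. The same elementary lemma on configuration spaces also gives Matsuoka's gluing theorem and his twisted product formula.

## 1. The theorem and its history

Categories are ∞-categories unless called ordinary, and colimits are homotopy colimits. We write $\mathcal S$ for the category of spaces and $|I|$ for the classifying space of a category $I$.

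Let $M$ be a topological $n$-manifold. A *disk* is an open subset homeomorphic to $\mathbb R^n$. A *multidisk* is a finite, possibly empty, disjoint union of disks. For open $U\subset M$ we use two posets.

- $P(U)$ is the set of multidisks in $U$, ordered by inclusion.
- $W(U)$ has the same elements, but only the inclusions that are bijective on components.

A functor $A\colon P(M)\to\mathcal A$ is *invariant* if it sends the morphisms of $W(M)$ to equivalences. Its *topological chiral homology* is its left Kan extension to $\operatorname{Open}(M)$:
$$\int_U A=\operatorname*{colim}_{D\in P(U)}A(D).$$

A *factorizing cover* of $M$ is a functor $i\mapsto U_i$ from a small category $I$ to $\operatorname{Open}(M)$ such that, for every finite $x\subset M$, the full subcategory $\{i: x\subset U_i\}$ is weakly contractible. The Čech diagram of a factorizing cover in the sense of Costello–Gwilliam is an example.

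**Theorem A.** *Let $\mathcal A$ be any category, and let $A\colon P(M)\to\mathcal A$ be an invariant functor for which the colimits $\int_UA$ exist. For every factorizing cover, the canonical maps exhibit*
$$\operatorname*{colim}_{i\in I}\int_{U_i}A\;\simeq\;\int_MA .$$

This contains the main theorem of Matsuoka [M, Theorem 2.11]. Indeed, a locally constant factorization algebra gives the invariant functor $D_1\sqcup\dots\sqcup D_k\mapsto A(D_1)\otimes\dots\otimes A(D_k)$. Matsuoka assumes that $\mathcal A$ has sifted colimits and quotes from Lurie that $\int_UA$ then exists. We reprove this too, in §4.

The definition in [M] mentions only nonempty $x$. The case $x=\varnothing$, which says that $|I|$ is contractible, is used in the proof there and cannot be omitted. For the unit algebra in $(\mathcal S,\times)$ it is exactly the conclusion of the theorem.

### Previous proofs

Ginot, Tradler and Zeinalian [GTZ] obtained the Čech case from a gluing theorem for factorization algebras.

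Matsuoka's proof passes to a category of disks whose morphisms are embeddings together with isotopies. It needs three inputs:

1. Lurie's identification of locally constant algebras with $\mathbb E_M$-algebras [HA, 5.4.5.9], which rests on the theory of approximations of ∞-operads;
2. Lurie's cofinality theorem for the topologized disk category [HA, 5.5.2.13];
3. a comparison of embedding spaces with spaces of germs over configuration spaces.

It then applies the Seifert–van Kampen theorem.

The most economical later proofs known to us replace (1) and (2) by the theorem of Ayala and Francis that the topologized disk category is the localization of $P(M)$ at $W(M)$ [AF, 2.19]. The details of that theorem were completed by Arakawa [Ar, Theorem A.1] and by Karlsson, Scheimbauer and Walde [KSW]. In this way Arakawa proves Theorem A for cocomplete targets [Ar, §1], and [KSW] prove descent on stratified manifolds.

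In manifold calculus, Weiss [W], Pryor [P], and Songhafouo Tsopméné and Stanley [SS] prove related results for a bounded number of smooth disks. They stay with posets, and analyse a double category of chains of nested multidisks.

### What is new

The contribution is the proof. We apply the bar resolution to the inclusion of posets $W(M)\to P(M)$. It exhibits $U\mapsto\int_UA$ as a geometric realization of functors of the form
$$U\longmapsto\text{homology of the configuration space of }U\text{ with local coefficients}.$$
This removes inputs (1)–(3), the localization theorem, and the analysis of chains of multidisks. The only topology left is the Seifert–van Kampen theorem and the rescaling of a round ball. The whole argument is §3.

The ingredients have precedents. The identification of $|W(U)|$ with a configuration space goes back to Weiss [W, §3], and its proof by Seifert–van Kampen is as in [M, Lemma 2.29]. Resolving *algebras over topological operads* by labelled configuration spaces goes back to May [May]. We know of no earlier proof of descent that resolves the underlying functor on the poset in this way.

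In §5 we also prove the three theorems displayed in the introduction of [M]: the sheaf property, the product formula and the twisted product formula. That section is not needed for Theorem A.

## 2. Three standard facts

**(VK) Seifert–van Kampen** [HA, A.3.1]. *Let $i\mapsto V_i$ be a functor from a small category $I$ to the open subsets of a topological space $X$. Suppose that $I_x=\{i:x\in V_i\}$ is weakly contractible for every $x\in X$. Then $\operatorname{colim}_iV_i\to X$ is an equivalence in $\mathcal S$.*

Lurie states this for ordinary $I$. In general, choose a cofinal functor $I'\to I$ from an ordinary category [HTT, 4.2.3.14]. Every morphism starting in $I_x$ stays in $I_x$. So $I'_x\to I_x$ is also cofinal, by Quillen's Theorem A [HTT, 4.1.3.1], and the ordinary case applies to $I'$.

**(Bar) The bar resolution** [HA, 4.7.2.7 and 4.7.3.5]. *Let $G\colon\mathcal X\to\mathcal Y$ be a conservative functor with a left adjoint $\Phi$. Suppose that $\mathcal X$ has geometric realizations and that $G$ preserves them. Then every $A\in\mathcal X$ is the geometric realization of a simplicial object with terms $(\Phi G)^{k+1}A$, $k\ge0$.*

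**(Loc) Local coefficients.** Let $Y$ be a space and $L\colon Y\to\mathcal A$ a functor to a cocomplete category, called a *local system*. For a space $X$ over $Y$, put $H(X;L)=\operatorname{colim}_XL$. *The functor $H(-;L)\colon\mathcal S_{/Y}\to\mathcal A$ preserves colimits.* It is the colimit-preserving extension of $L$ to presheaves on $Y$ [HTT, 5.1.5.6].

We also use that localization functors are cofinal [K, Tag 02N9]. In particular, for a category $C$ and a local system $L$ on $|C|$, we have $\operatorname{colim}_CL=H(|C|;L)$.

## 3. Proof of Theorem A

Let $\operatorname{Conf}(U)$ be the space of finite subsets of $U$, topologized as the disjoint union over $k\geq0$ of the unordered configuration spaces of $k$ points. It is open in $\operatorname{Conf}(M)$.

**Lemma 1.**

(a) *$|W(U)|\simeq\operatorname{Conf}(U)$, naturally in $U$.*

(b) *Each inclusion $D\subset E$ in $W(M)$ induces an equivalence $\operatorname{Conf}(D)\to\operatorname{Conf}(E)$.*

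(c) *For a factorizing cover, $\operatorname{colim}_i\operatorname{Conf}(U_i)\to\operatorname{Conf}(M)$ is an equivalence.*

*Proof.* (a) For a multidisk $D\subset U$, let $N(D)\subset\operatorname{Conf}(U)$ consist of the subsets of $D$ with exactly one point in each component. This set is open. It is homeomorphic to the product of the components, so it is contractible. The assignment $D\mapsto N(D)$ is a functor on $W(U)$.

For $x\in\operatorname{Conf}(U)$, the poset $\{D\in W(U):x\in N(D)\}$ is cofiltered, hence weakly contractible. Indeed, small enough disjoint disks around the points of $x$ give a lower bound for any finite set of its elements. So both natural maps
$$|W(U)|\longleftarrow\operatorname*{colim}_{D\in W(U)}N(D)\longrightarrow\operatorname{Conf}(U)$$
are equivalences, the second by (VK).

(b) Since $\operatorname{Conf}$ takes disjoint unions to products, we may assume that $D$ and $E$ are disks. The inclusion of a round open ball in $\mathbb R^n$ induces an equivalence on $\operatorname{Conf}$, because it is homotopic through injections to a homeomorphism. For the unit ball, use $v\mapsto v/(1-t|v|)$ with $0\le t\le1$.

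Choose a ball $E'\subset D$ that is round in coordinates $E\cong\mathbb R^n$. Then choose a ball $D'\subset E'$ that is round in coordinates $D\cong\mathbb R^n$. In
$$\operatorname{Conf}(D')\to\operatorname{Conf}(E')\to\operatorname{Conf}(D)\to\operatorname{Conf}(E),$$
both composites of two consecutive maps are equivalences. The middle map therefore has a left and a right inverse, and all three maps are equivalences.

(c) This is (VK), since $x\in\operatorname{Conf}(U_i)$ means $x\subset U_i$. ∎

*Proof of Theorem A.* The functors $\operatorname{Map}(-,a)\colon\mathcal A\to\mathcal S^{\rm op}$ preserve and jointly detect colimits. Composing with them, we may assume that $\mathcal A$ is cocomplete.

Let $\iota\colon W(M)\to P(M)$ be the inclusion. Let $T=\iota_!\iota^*$ be restriction followed by left Kan extension, acting on $\operatorname{Fun}(P(M),\mathcal A)$.

*Claim: if $A$ is invariant, then $TA$ is invariant and satisfies the conclusion of the theorem.*

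The functor $\iota^*A$ inverts every morphism, so it is a local system $L$ on $|W(M)|\simeq\operatorname{Conf}(M)$. Transitivity of Kan extensions and Lemma 1(a) give, naturally in $U$,
$$\int_UTA\;\simeq\;\operatorname*{colim}_{W(U)}\iota^*A\;\simeq\;H(\operatorname{Conf}(U);L).\tag{1}$$
When $U$ is a multidisk, the left side is $TA(U)$. So $TA$ is invariant by Lemma 1(b). It satisfies descent by Lemma 1(c) and (Loc). This proves the claim.

By induction, every $T^{k+1}A$ is invariant and satisfies descent. The functor $\iota^*$ preserves colimits, and it is conservative because $\iota$ is bijective on objects. Hence (Bar) gives
$$A\simeq\operatorname*{colim}_{[k]\in\Delta^{\rm op}}T^{k+1}A.$$
Both sides of the map $\operatorname{colim}_i\int_{U_i}A\to\int_MA$ preserve colimits in $A$. The map is an equivalence for each $T^{k+1}A$, so it is an equivalence for $A$. ∎

## 4. Two complements

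The same resolution recovers the existence of topological chiral homology, due to Lurie [HA, §5.5.2].

**Proposition 2.** *The localization $\mathcal D=P(M)[W(M)^{-1}]$ is sifted. Consequently, $\int_UA$ exists for every open $U$ if $A$ is invariant and $\mathcal A$ has sifted colimits.*

*Proof.* We claim that for invariant $G,G'\colon P(M)\to\mathcal S$, the map
$$\int_M(G\times G')\longrightarrow\int_MG\times\int_MG'\tag{2}$$
is an equivalence. Both sides preserve colimits in each variable. By the resolution of §3, we may assume that $\int_{(-)}G$ and $\int_{(-)}G'$ have the form (1).

The colimit of a local system of spaces is the total space of the corresponding fibration. So $G(D)=\operatorname{Conf}(D)\times_{\operatorname{Conf}(M)}\int_MG$, and likewise for $G'$. Colimits of spaces commute with base change, so (2) is a base change of
$$\operatorname*{colim}_{D\in P(M)}\operatorname{Conf}(D)^2\longrightarrow\operatorname{Conf}(M)^2 .$$
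This is an equivalence by (VK), since the multidisks containing a given finite set form a cofiltered poset.

Now take $G=\operatorname{Map}_{\mathcal D}(a,-)$ and $G'=\operatorname{Map}_{\mathcal D}(b,-)$. Since $P(M)\to\mathcal D$ is cofinal, (2) says that $\mathcal D_{a/}\times_{\mathcal D}\mathcal D_{b/}$ is weakly contractible. As $\mathcal D$ is nonempty, it is sifted. For the last assertion, apply this to $U$ in place of $M$ and use cofinality again. ∎

**Smaller bases.** Let $P'\subset P(M)$ be a full subposet that contains, for every finite $x$, arbitrarily small neighbourhoods $D$ of $x$ with $x\in N(D)$. Then §3 applies word for word to $P'$. It shows that the left Kan extension to $\operatorname{Open}(M)$ of an invariant functor on $P'$ is a geometric realization of functors of the form (1). This extension is therefore invariant on all multidisks and satisfies descent on every open $U$. Descent for the cover $P(U)$ says that it is left Kan extended from $P(M)$.

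This is the change-of-basis principle of [M, Theorem 2.27] for such subposets. We do not treat its axiomatic version. It serves in [M] as a tool for the results that we now prove directly.

## 5. Gluing and product formulas

Let $\mathrm{Fin}_*$ be the category of finite sets and partial maps. A partial map is *active* if it is everywhere defined. It is *inert* if it maps its domain of definition bijectively onto its target.

Let $\mathsf D_M\to\mathrm{Fin}_*$ be the ordinary category of operators of the operad of disks in $M$. Its objects are finite families $(D_s)$ of disks. A morphism $(D_s)\to(E_t)$ is a partial map $\alpha$ of index sets such that, for each $t$, the $D_s$ with $\alpha(s)=t$ are disjoint subsets of $E_t$.

Let $\mathcal O_M$ be the ∞-operad obtained by formally inverting the unary operations. Its algebras in $\mathcal A$ form the category $\operatorname{Alg}_M(\mathcal A)$ of locally constant factorization algebras. We use only this universal property.

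**Theorem B.**

(a) *If a diagram of open sets $U_i\subset M$ satisfies the hypothesis of (VK), then $\operatorname{colim}_i\mathcal O_{U_i}\to\mathcal O_M$ is an equivalence of ∞-operads.*

(b) *For manifolds $B$ and $F$, taking products of disks gives an equivalence $\mathcal O_B\otimes\mathcal O_F\to\mathcal O_{B\times F}$, where $\otimes$ is the Boardman–Vogt tensor product of ∞-operads.*

These statements are known. They follow from the Dunn–Lurie additivity theorem and Lurie's analysis of $\mathbb E_M$ [HA, §§5.1.2, 5.4]. See [G, AB, KSW, CS] for other treatments of gluing and additivity.

The strategy below, comparing free algebras and using a wreath product, follows Lurie and Harpaz [H]. For the free algebra formula, see also [CH]. We apply the strategy directly to ordinary categories of disks, so the only topological inputs are again Lemma 1 and (VK). In particular, Dunn additivity is not assumed.

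### 5.1. Formal preliminaries

We need four general facts, none of which concerns manifolds.

**(O1)** [HA, 2.4.2.5] Algebras over an ∞-operad $\mathcal O$ in $(\mathcal S,\times)$ are the functors $A\colon\mathcal O^\otimes\to\mathcal S$ that are *multiplicative*: the inert maps give $A(c_1,\dots,c_k)\simeq\prod_jA(c_j)$.

**(O2)** [HA, 2.4.3.18] For a category $K$, consider the operad $\mathcal O^\otimes\times_{\mathrm{Fin}_*}K^\amalg$. Its colours are pairs $(c,k)$. An operation $(c_i,k_i)_i\to(c,k)$ is an operation $(c_i)\to c$ together with morphisms $k_i\to k$. Restriction to $\mathcal O^\otimes\times K$ identifies its algebras with $K$-diagrams of $\mathcal O$-algebras.

**(O3)** [HA, 4.7.3.16] Let $\mathcal X\to\mathcal Y$ and $\mathcal X'\to\mathcal Y$ satisfy the hypotheses of (Bar), with left adjoints $\Phi$ and $\Phi'$. A functor $R\colon\mathcal X\to\mathcal X'$ over $\mathcal Y$ is an equivalence if the canonical map $\Phi'\to R\Phi$ is.

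**(O4)** (cf. [H]) A map of small ∞-operads $f\colon\mathcal O\to\mathcal O'$ is an equivalence if it is essentially surjective on colours and $f^*$ is an equivalence on algebras in $\mathcal S$.

To see (O4), take the free $\mathcal O$-algebra on generators of colours $c_1,\dots,c_k$. By [HA, §3.1.3], its value at $c$ is
$$\coprod_{m_1,\dots,m_k\ge0}\mathcal O(c_1^{m_1},\dots,c_k^{m_k};c)_{h(\Sigma_{m_1}\times\dots\times\Sigma_{m_k})}.$$
Since $f^*$ is an equivalence, this maps by an equivalence to the corresponding expression for $\mathcal O'$. The summand with all $m_j=1$ shows that $f$ is fully faithful.

Every colour of $\mathcal O_M$ is equivalent to a disk, since the full suboperad on the disks has the same universal property. It is then equivalent to any smaller disk. So both maps in Theorem B are essentially surjective, and it suffices to compare algebras in $\mathcal S$.

### 5.2. Free algebras

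Let $\mathcal C\to\mathrm{Fin}_*$ be a functor of ordinary categories that has cocartesian lifts of inert maps. For $X$ over $S$ and $s\in S$, write $X\to X_s$ for the lift of the inert map $S\to\{s\}$ defined at $s$. Let $\mathcal C_1$ consist of the objects over singletons and the morphisms over bijections between them.

Let $\operatorname{Mon}(\mathcal C)$ be the category of functors $A\colon\mathcal C\to\mathcal S$ that invert the morphisms of $\mathcal C_1$ and satisfy $A(X)\simeq\prod_sA(X_s)$. The forgetful functor
$$\operatorname{Mon}(\mathcal C)\to\operatorname{Fun}(|\mathcal C_1|,\mathcal S)$$
is conservative. Geometric realizations commute with finite products, so they exist in $\operatorname{Mon}(\mathcal C)$ and this functor preserves them.

Let $j\colon\mathcal C'\to\mathcal C$ be the subcategory of all objects and those morphisms that lie over inert maps. For a local system $L$ on $|\mathcal C_1|$, let $L^\times$ be its right Kan extension to $\mathcal C'$. Then $L^\times(X)=\prod_sL(X_s)$, because the relevant comma category is a disjoint union of categories with initial objects $X_s$.

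Put $\operatorname{Fr}L=j_!L^\times$. For $A\in\operatorname{Mon}(\mathcal C)$ we have $j^*A=(A|_{\mathcal C_1})^\times$. Hence
$$\operatorname{Map}(\operatorname{Fr}L,A)\simeq\operatorname{Map}(L,A|_{\mathcal C_1}).$$
So $\operatorname{Fr}L$ is the free object on $L$, *provided that it lies in* $\operatorname{Mon}(\mathcal C)$.

Let $\operatorname{Act}(X)$ be the full subcategory of the comma category $j/X$ on the maps $Y\to X$ that lie over active maps. Its morphisms lie over bijections. Its inclusion has a left adjoint, given by the cocartesian lift that discards the indices on which $Y\to X$ is undefined. The inclusion is therefore cofinal, and
$$(\operatorname{Fr}L)(X)\simeq H(|\operatorname{Act}(X)|;L^\times).\tag{3}$$

Now take $\mathcal C=\mathsf D_M$. Then $\operatorname{Mon}(\mathsf D_M)=\operatorname{Alg}_M(\mathcal S)$ by (O1), and $|\mathcal C_1|\simeq M$ by the one-point part of Lemma 1(a). Moreover
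$$\operatorname{Act}((D_s)_s)\simeq\prod_sW(D_s),$$
and the inert maps $X\to X_s$ induce the projections. So (3) is multiplicative. It inverts inclusions of disks by Lemma 1(a) and (b). Thus $\operatorname{Fr}L$ is the free locally constant algebra on $L$.

### 5.3. Proof of Theorem B(a)

By (3), the free algebra functor commutes with restriction to open subsets. Consider the forgetful functor
$$\lim_i\operatorname{Alg}_{U_i}(\mathcal S)\longrightarrow\lim_i\operatorname{Fun}(U_i,\mathcal S)\simeq\operatorname{Fun}(M,\mathcal S),$$
where the equivalence is (VK). It has a left adjoint, computed termwise. It is conservative and preserves geometric realizations, which are also computed termwise. The restriction functor from $\operatorname{Alg}_M(\mathcal S)$ preserves free objects, so it is an equivalence by (O3). ∎

### 5.4. Proof of Theorem B(b)

Let $\mathcal C=\mathsf D_B\times_{\mathrm{Fin}_*}(\mathsf D_F)^\amalg$, as in (O2). An object is a finite family of *columns* $(D_i,E_i)$, where $D_i$ is a disk in $B$ and $E_i=(E_{ij})_j$ is an object of $\mathsf D_F$. A morphism consists of a morphism $\alpha\colon(D_i)\to(D'_{i'})$ in $\mathsf D_B$ and morphisms $E_i\to E'_{\alpha(i)}$ wherever $\alpha$ is defined.

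Listing the *boxes* $D_i\times E_{ij}$ defines a functor $\mu\colon\mathcal C\to\mathsf D_{B\times F}$. We regard $\mathcal C$ as lying over $\mathrm{Fin}_*$ through $\mu$. Inert maps have cocartesian lifts: discard the indicated boxes, but keep every column, even if it becomes empty. The functor $\mu$ preserves these lifts.

Let $Y^\circ$ denote $Y$ with its empty columns removed. There are evident maps $Y^\circ\to Y\to Y^\circ$, whose composite is the identity.

*Step 1: $\operatorname{Mon}(\mathcal C)\simeq\operatorname{Alg}_B(\operatorname{Alg}_F(\mathcal S))$.*

By (O1), the right side consists of the functors on $\mathsf D_B\times\mathsf D_F$ that are multiplicative and locally constant in each variable. By (O2), restriction identifies these with the functors $A$ on $\mathcal C$ that invert inclusions of single boxes and satisfy
$$A(X)\simeq\prod_{i,j}A(D_i,E_{ij})=\prod_sA(X_s^\circ).$$
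These are exactly the objects of $\operatorname{Mon}(\mathcal C)$. Indeed, either description forces $A$ to invert $Y^\circ\to Y\to Y^\circ$ for $Y\in\mathcal C_1$, and then the two descriptions agree.

*Step 2: $\mu$ induces equivalences $|\mathcal C_1|\simeq|(\mathsf D_{B\times F})_1|$ and $|\operatorname{Act}(X)|\simeq|\operatorname{Act}(\mu X)|$.*

In both $\mathcal C_1$ and $\operatorname{Act}(X)$, the map $Y^\circ\to Y$ is a coreflection onto the objects without empty columns. So we may restrict to those objects.

For $\mathcal C_1$ this leaves the poset of boxes inside the poset of disks of $B\times F$. By (VK), both have classifying space $B\times F$, compatibly with the inclusion.

For $\operatorname{Act}$, both sides now split as products over the columns of $X$. So let $X=(D,(E_t)_t)$ be a single column. Then $\mu$ identifies the source with a full subposet
$$Q\subset\prod_tW(D\times E_t)\simeq\operatorname{Act}(\mu X).$$
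A tuple $(V_t)$ lies in $Q$ when all its components are boxes and any two of them, for the same or different $t$, have equal or disjoint projections to $D$. One recovers the columns by grouping the boxes with the same projection.

As in Lemma 1(a), assign to $(V_t)$ the contractible open subset $\prod_tN(V_t)$ of $\prod_t\operatorname{Conf}(D\times E_t)$. Given a point $(x_t)$ of this space, choose small disjoint disks around its distinct $B$-coordinates, and likewise around its distinct $F$-coordinates. The resulting boxes around the points of the $x_t$ form an element of $Q$, and they can be made arbitrarily small. So the elements whose open set contains $(x_t)$ form a cofiltered poset, both in $Q$ and in the whole product. By (VK), both classifying spaces are compatibly equivalent to $\prod_t\operatorname{Conf}(D\times E_t)$.

*Step 3: conclusion.*

By Step 2, $\mu^*$ is an equivalence on local systems. By Step 2 and (3), the map $\operatorname{Fr}(\mu^*L)\to\mu^*\operatorname{Fr}L$ is an equivalence. Its target lies in $\operatorname{Mon}(\mathcal C)$. So free objects exist in $\operatorname{Mon}(\mathcal C)$, and $\mu^*$ preserves free objects. By (O3),
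$$\mu^*\colon\operatorname{Alg}_{B\times F}(\mathcal S)\to\operatorname{Mon}(\mathcal C)$$
is an equivalence. Its composite with the equivalence of Step 1 is restriction to products of disks. Now apply (O4). ∎

### 5.5. Matsuoka's statements

A locally constant algebra of categories $\mathcal A$ on $M$ is the same as a cocartesian fibration of operads $\mathcal A^\otimes\to\mathcal O_M$. The category $\operatorname{Alg}_M(\mathcal A)$ of twisted algebras is its category of operadic sections. A fixed symmetric monoidal category gives the constant case.

For a fibre bundle $p\colon M\to B$, Matsuoka defines a locally constant algebra of categories $\operatorname{Alg}_{M/B}(\mathcal A)$ on $B$, and a restriction functor from $\operatorname{Alg}_M(\mathcal A)$ to its category of algebras. We keep his definitions. They are made disk by disk, so they commute with restriction to open subsets of $B$. For a trivialized bundle with fibre $F$, they are the algebra $D\mapsto\operatorname{Alg}_F(\mathcal A(D\times-))$ and restriction to products of disks.

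**Corollary C** ([M, Theorems 0.0, 0.1 and 0.5]). *Let $\mathcal A$ be a symmetric monoidal category or, more generally, a locally constant algebra of categories on $M$. No colimits in $\mathcal A$ are required.*

1. *The assignment $U\mapsto\operatorname{Alg}_U(\mathcal A)$ is a sheaf of categories on $M$.*
2. *If $M=B\times F$, the restriction $\operatorname{Alg}_M(\mathcal A)\to\operatorname{Alg}_B(\operatorname{Alg}_F(\mathcal A))$ is an equivalence.*
3. *If $p\colon M\to B$ is a smooth fibre bundle, the restriction $\operatorname{Alg}_M(\mathcal A)\to\operatorname{Alg}_B(\operatorname{Alg}_{M/B}(\mathcal A))$ is an equivalence.*

*Proof.* For an operad $\mathcal O$ over $\mathcal O_M$, let $\Gamma(\mathcal O)$ be the category of lifts $\mathcal O\to\mathcal A^\otimes$. The functor $\Gamma$ takes colimits to limits. So (1) follows from Theorem B(a), applied to the Čech diagram of an open cover.

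By the universal property of the tensor product, $\Gamma(\mathcal O_B\otimes\mathcal O_F)=\operatorname{Alg}_B(\operatorname{Alg}_F(\mathcal A))$; see [HA, §3.2.4] for the relative form. So (2) follows from Theorem B(b).

For (3), let $(V_i)$ be the Čech diagram of a cover of $B$ over whose members $p$ is trivial. Applying (1) on $M$ and on $B$ writes the restriction functor as the limit of the functors
$$\operatorname{Alg}_{p^{-1}V_i}(\mathcal A)\longrightarrow\operatorname{Alg}_{V_i}\bigl(\operatorname{Alg}_{p^{-1}V_i/V_i}(\mathcal A)\bigr).$$
Each of these is an equivalence by (2). ∎
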